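# Kinetic theory of the evolutionary minority game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-population dynamics of the evolutionary minority game from its rules, with no mean-field closure and no assumption of a steady state. The derivation holds for every mutation range, provided that the score threshold is of order $\sqrt N$ or deeper and the initial scores are spread out. Collective oscillations drop out of an agent's winning probability. Only market impact remains, and its amplitude depends on time. The limiting dynamics has no steady state. It ages logarithmically, and we find the aging law with exact constants.

## I. Introduction

Populations that compete for a scarce resource are a standard testing ground for theories of complex adaptive systems. In the minority game [1], $N$ agents repeatedly try to choose the less crowded of two rooms. The evolutionary minority game (EMG) [2] gives each agent one adjustable "gene", the probability $p$ of following a common predictor. Simulations show that the gene distribution $P(p)$ becomes peaked at $p=0$ and $p=1$.

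Following a theory for a related model [3], Lo, Hui and Johnson [4] traced this segregation to market impact. Assuming a steady state in which neither room is favoured, they obtained a winning probability $\tau(p)\simeq\frac12-\mathcal A\,p(1-p)$, with $\mathcal A\propto N^{-1/2}$, and the relation $P(p)\propto1/[\frac12-\tau(p)]$.

Two difficulties remain. First, these formulas give $P(p)\propto1/[p(1-p)]$, which cannot be normalized. Second, Hod and Nakar [5] found that the population oscillates, so that one room is usually favoured (see also Ref. [6]). Chen, Wang and Yuan [7] estimated the cost of these fluctuations in an adiabatic approximation. To our knowledge, none of these theories has been derived from the rules of the game.

Here we give such a derivation for thresholds $|d|\gtrsim\sqrt N$. We prove that the oscillations do not contribute to $\tau(p)$ at order $N^{-1/2}$, and we determine the amplitude $\mathcal A$ as a function of the scaled time $s$. For $|d|\gg\sqrt N$ and large $s$,

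$$\mathcal A\simeq2\sqrt{\frac{\ln s}{\pi N}},\qquad P(p,s)\simeq\frac1{2p(1-p)\ln s}.$$

For $|d|$ of order $\sqrt N$, the same law for $P$ holds after a time average. Section II defines the game and its limit. Section III shows that the oscillations are negligible. Section IV obtains the winning probability and the gene distribution, and Sec. V discusses the scope of the results.

## II. Evolutionary minority game

Let $N$ be odd. In each round, agent $i$ follows the predictor ($a_i=1$) with probability $p_i$ and otherwise rejects it ($a_i=-1$). Agents in the minority gain a point and the others lose one. With $y=-\operatorname{sgn}\sum_ia_i$, the score changes by $a_iy$. The value of the predictor, and hence the memory length, plays no role [4,8].

When a score falls below $d<0$, it is reset to zero and the gene mutates. The new gene is uniform on an interval of width $R\in(0,2]$ centred on the old one, with reflection at $0$ and $1$. We call the period between mutations a *life*. Put $D=\lfloor|d|\rfloor+1$, and let $u_i$ be the score plus $D$. A life then starts at $u_i=D$ and ends at $u_i=0$.

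We use the variables $x=2p-1$ and $\epsilon=1-x^2=4p(1-p)$. Agents with $x>0$ are *followers* and those with $x<0$ are *contrarians*. The mutation kernel $Q(x,dx')$ preserves the uniform law and commutes with $x\to-x$. Its density is at most $1/R$, and at least $1/2R$ when $|x-x'|<R$. A mutation lowers $x$ on average by

$$w(x)=\frac{(x+R-1)_+^2-(R-1-x)_+^2}{2R}.\tag{1}$$

This function is odd, nonnegative for $x>0$, and positive near $x=1$.

We study the limit

$$N\to\infty,\qquad \sqrt N/D\to\beta\in[0,\infty),\qquad \ln D=o(\sqrt N),\tag{2}$$

and measure time by $s=t/T$, where $t$ counts rounds and $T=D\sqrt N$. Initially $u_i=\lceil Dz_i\rceil$. The pairs $(x_i,z_i)$ are independent, with a density on $[-1,1]\times(0,1]$ that is even in $x$ and bounded above and away from zero.

The limit will be the following *kinetic process* $(x(s),U(s))$, started from the same density:

$$dU=-\epsilon\,\kappa\,ds+\sqrt{\beta\epsilon}\,dW,\qquad \kappa=\sqrt{\frac2{\pi v}},\qquad v(s)=\mathbb E\,\epsilon(x(s)).\tag{3}$$

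Here $W$ is a Brownian motion. Whenever $U$ reaches $0$, it is reset to $1$ and $x$ mutates according to $Q$. We require $v$ to be continuous and positive, and write $P(p,s)$ for the gene density.

## III. Formalism

### A. Market impact and trend

Let $G_i$ be the probability, given the current state, that the other $N-1$ agents split evenly. Such a round is *pivotal* for agent $i$, and $y=-a_i$. In any other round $a_i$ has no effect on $y$. Hence $(a_i-x_i)y$ has mean $-\epsilon_iG_i$, and

$$a_iy=x_iy-\epsilon_iG_i+\Delta M_i.\tag{4}$$

Since $y^2=1$, the martingale differences $\Delta M_i$ have covariances $\epsilon_i\delta_{ij}-\epsilon_i\epsilon_jG_iG_j$.

The second term in Eq. (4) is the market impact of Ref. [4]. The first couples the agent to the *trend* $Y_t=\sum_{r<t}y_r$, and carries the effects studied in Refs. [5,7]. Our task is to show that $Y_t=o(D)$.

Define $S_t=\sum_ix_i$ and $v_t=N^{-1}\sum_i\epsilon_i$. The point probabilities of a sum of independent Bernoulli variables with variance $V$ differ from their Gaussian approximation by $O(1/V)$, uniformly [9]. When $v_t$ is bounded below, this gives

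$$\sqrt N\,G_i=\sqrt{\frac2{\pi v_t}}\;e^{-S_t^2/2Nv_t}+O(N^{-1/2}).\tag{5}$$

### B. Stopping the game

Fix a horizon $\bar s$ and a small $v_0>0$, and put $\kappa_0=\sqrt{2/\pi v_0}$. Let $\zeta$ be the first time at which $|Y_t|\ge D/4$, or $v_t<v_0$, or $t\ge\bar sT$. Before $\zeta$ we have $G_i\le2\kappa_0/\sqrt N$ for large $N$. The letters $c,C$ denote positive constants independent of $N$. In this subsection they are also independent of $v_0$.

Consider the first $cT/\kappa_0$ rounds of a life that starts with a mutation. Up to time $\zeta$, the trend costs at most $D/2+2$. For small $c$, market impact costs at most $D/4$. By Doob's inequality, $M_i$ falls by less than $D/5$ with probability at least $\frac12$. Each such life therefore has conditional probability at least $\frac12$ of lasting this long or surviving until $\zeta$. The number $n_i$ of mutations up to $\zeta$ thus has an exponential tail, uniformly in $N$, and $\mathbb En_i\le C\kappa_0$.

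Given $\eta>0$, take $n_0=C\kappa_0/\eta$. With probability at least $1-\eta$, half of the agents have $n_i\le n_0$. The successive genes of different agents can be drawn in advance and independently, and each has a bounded density. With probability tending to one, three quarters of the agents therefore have $\epsilon\ge c/n_0$ throughout their first $n_0+1$ lives. On these two events, $v_t\ge c\eta\sqrt{v_0}$ for all $t\le\zeta$. Thus, for small enough $v_0$,

$$\Pr(v_\zeta<v_0)\le\eta+o(1).\tag{6}$$

### C. The imbalance is small

We next show that

$$\mathbb E\sum_{t<\zeta}|S_t|=o(DN),\tag{7}$$

so that $S_t=o(\sqrt N)$ in a typical round. The mechanism is as follows. A positive $S$ drives $Y$ down. Only mutations of contrarians raise $S$ on average, and these are rare while contrarians are winning.

Fix $\theta>0$ and an integer $k$ with $\ln D\ll k\ll\sqrt N$. Call a time $t<\zeta$ *high* if $S_t>\theta\sqrt N$, and call a maximal run of high times an *episode*. By the Berry–Esseen theorem, $y_t$ has conditional mean at most $-2\nu$ at high times, for some $\nu>0$. Since $Y$ stays in a band of width $D/2$, Azuma's inequality shows that all episodes are shorter than $\ell=\lceil D/\nu\rceil$, except with probability $CTe^{-cD}$. The exceptional event is negligible in Eq. (7).

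Each mutation changes $S$ by $-w(x)$ plus a bounded martingale difference, where $x$ is the old gene. During an episode, $S_t-\theta\sqrt N$ is therefore at most the sum of three terms:

1. the sum of $|w(x)|$ over contrarian mutations so far in the episode;
2. an increment of the martingale over at most $\ell$ rounds;
3. $|S_0|$, if the episode starts at time zero.

After summing over $t$, the third term contributes $O(\ell\sqrt N)$. For the second, divide time into $O(\sqrt N)$ blocks of length $\ell$. They contain $O(N)$ mutations in expectation, so the Doob and Cauchy–Schwarz inequalities give $O(\ell N^{3/4})$. Both contributions are $o(DN)$.

Call a contrarian mutation at time $r$ *costly* if $r,\dots,r+k$ are all high. A costly mutation is counted at most $\ell$ times in the first term, and any other at most $k=o(D)$ times. It suffices to show that the expected number of costly mutations is $o(N)$. Genes outside $[-1+\eta,-\eta]$ account for at most $C\eta N$ of them, because every gene is drawn from a bounded density.

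Fix an agent $i$ and a block $I=[t_1,t_1+k)$, where $t_1$ is a positive multiple of $k$. (Mutations before time $k$ involve only $o(N)$ agents.) Condition on the state at $t_0=t_1-k<\zeta$, with $x_i\in[-1+\eta,-\eta]$. Since $D>2k$, a mutation in $I$ must be the agent's first since $t_0$.

Introduce a *ghost game* that uses the same random numbers, except that agent $i$ never mutates after $t_0$. Once he has mutated in the real game, his ghost uses independent actions. Let $u_*$ be the ghost's lowest score in $I$.

Suppose that the real mutation occurs at $r\in I$, where the ghost's score is zero. The two games then have the same outcomes until a round is pivotal for $i$. The probability of such a round within $k$ steps and before $\zeta$ is at most $Ck/\sqrt N$. At high times the ghost's action times the real outcome has mean at least $2\eta\nu$. By the exponential maximal inequality, the sum of these products falls below $-l$ during the episode with probability at most $e^{-cl}$. Hence

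$$\Pr(\text{costly mutation in }I)\le\Pr(E)+\big(e^{-cl}+o(1)\big)\Pr(\text{mutation in }I),\tag{8}$$

where $E$ is the event that $-l\le u_*\le0$ and the mutation occurs in $I$ before $\zeta$.

The part of $E$ with more than $k/2$ pivotal rounds in $[t_0,t_1)$ has probability at most $2^k(C/\sqrt N)^{k/2}$. Otherwise, at least $k/4$ nonpivotal rounds in this interval share the same outcome. The ghost's actions in nonpivotal rounds affect nothing but his own score. Conditionally on everything except these selected actions, $u_*$ is therefore a constant plus $2X$. Here $X$ is binomial, with $n\ge k/4$ trials and parameter $q\in[\eta/2,1-\eta/2]$.

For small fixed $\lambda$, large $n$ and every $j$,

$$\Pr(X=j)\le C\lambda\Pr(X\le j)+e^{-2\lambda^2n}.\tag{9}$$

For $j<n(q-\lambda)$ this is Hoeffding's bound. For larger $j$, each of the preceding $\lfloor1/\lambda\rfloor$ ratios $\Pr(X=j'-1)/\Pr(X=j')$ is at least $1-C\lambda$, which gives the first term.

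It follows that

$$\Pr(E)\le C(l+1)\big[\lambda\Pr(u_*\le0)+e^{-\lambda^2k/2}\big].$$

The event $u_*\le0$ forces a real mutation in $(t_0,t_1+k)$. We sum over agents and blocks, noting that $NTe^{-\lambda^2k/2}\to0$. The expected number of costly mutations with these genes is at most

$$CN\big[(l+1)\lambda+e^{-cl}+o(1)\big].$$

Letting $\lambda\to0$, then $l\to\infty$, then $\eta\to0$ shows that $\mathbb E\sum_{t<\zeta}(S_t-\theta\sqrt N)_+=o(DN)$. The same holds for $-S_t$. As $\theta$ is arbitrary, Eq. (7) follows.

### D. The typical agent

We cannot yet assume that $Y/D$ converges to a function, since it might oscillate rapidly. We therefore use the graph $\{(t/T,Y_t/D):t\le\zeta\}$.

For each agent, record the initial score, the gene sequence, the scaled times and heights $Y/D$ of the mutations, and the path $M_i/D$ stopped at $\zeta$. Mutations after $\zeta$ are assigned the time $\infty$. The empirical laws of these records are tight. So are the graphs, their terminal points, $S_\zeta/N$, $N^{-1}\sum_in_i^2$, and the Lipschitz functions $K^N(s)=\int_0^s\sqrt{2/\pi v_{\lfloor s'T\rfloor}}\,ds'$, also stopped at $\zeta$.

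By Skorokhod's representation we may suppose that all of these converge almost surely along a subsequence, with the graphs converging in Hausdorff distance. Fix a realization. We obtain a compact set $\Gamma$ lying over an interval $[0,s_*]$, a function $K$ with $\sqrt{2/\pi}\le K'\le\kappa_0$, and a law $\Pi$ for a typical agent. Until the end of this section, probabilities refer to $\Pi$, and $\Gamma$ and $K$ are fixed.

The noise is identified by the usual martingale argument [10]. Multiply an increment of $M_i/D$ by a bounded function of the agent's gene sequence and earlier record, and average over agents. The covariances below Eq. (4) give this average a second moment $O(1/N)$. The same bound holds for centred functions of a newly drawn gene, multiplied by functions of the record before the draw. The quadratic variation of $M_i/D$ approaches $\beta\int\epsilon\,ds$. Under $\Pi$, therefore, the noise is $\int\sqrt{\beta\epsilon}\,dW$, with $W$ independent of the gene sequence, and each new gene has law $Q$ given the past.

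Consider a life with gene $x$, starting time $b$, starting height $h_b$, and ending time $e$. For all $s\in[b,s_*]$, define

$$Z(s)=z-xh_b-\epsilon[K(s)-K(b)]+\sqrt{\beta\epsilon}\,[W(s)-W(b)].\tag{10}$$

Here $z=1$, except that the first life has the initial value of $z$ and $h_b=0$. Equations (4), (5) and (7) show that the scaled score during a life is asymptotically $Z+xY/D$. In the limit,

$$Z(s)+xh\ge0\quad\text{for }(s,h)\in\Gamma,\ b<s<e,\tag{11}$$

$$Z(e)+xh_e=0,\quad(e,h_e)\in\Gamma,\quad\text{if }e<\infty.\tag{12}$$

For the first life, Eq. (11) also holds at $s=0<e$.

For fixed $(s,h)$, the equation $Z(s)+xh=0$ has probability zero. Indeed, its left side is a nonzero analytic function of $x\in(-1,1)$, and $x$ has a density given the past and the increments of $W$.

Let $\mu_+$ and $\mu_-$ be the measures obtained by summing $\Pi$ over follower and contrarian lives respectively, with weight $|w(x)|$. For smooth $\varphi$, put $\varphi_t=\varphi(t/T,Y_t/D)$. Summation by parts in the finite game gives

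$$\sum_{\text{mutations}}w(x)\varphi_t=\sum_{t<\zeta}S_t(\varphi_{t+1}-\varphi_t)+\varphi_0S_0-\varphi_\zeta S_\zeta+O(\sqrt N),$$

where the last term is a martingale. Since $|\varphi_{t+1}-\varphi_t|\le C/D$, Eq. (7) makes the sum on the right $o(N)$. The distributions of $(e,h_e)$, on $e<\infty$, under $\mu_+$ and $\mu_-$ can thus differ only at the terminal point. Neither has an atom, so

$$(e,h_e)\text{ has the same distribution under }\mu_+\text{ and }\mu_-.\tag{13}$$

Physically, followers and contrarians are eliminated at the same times and at the same values of the trend.

Let $h^+(s)$ and $h^-(s)$ be the top and bottom of $\Gamma$ over $s$. Define

$$\hat h^+(s)=\limsup_{r\uparrow s}h^+(r),\qquad\hat h^-(s)=\liminf_{r\uparrow s}h^-(r),\qquad\hat h^\pm(0)=0.$$

Equations (11) and (12) give $h_e\ge\hat h^+(e)$ for contrarians and $h_e\le\hat h^-(e)$ for followers. By Eq. (13),

$$h_e=\hat h^+(e)=\hat h^-(e)\qquad\mu_\pm\text{-almost everywhere on }e<\infty.\tag{14}$$

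### E. Comparison with a straight line

Let $s_0\le s_*$ be the largest time such that $\Gamma$ lies on the axis $h=0$ over $[0,s_0)$. Before $s_0$, each life ends at the first zero of $Z$, because $Z$ becomes negative immediately afterwards. The law of $(x,Z(s_0))$ for the life current at $s_0$ is therefore even in $x$.

Put $J=[s_0,s_1]$, with $s_1=\min(s_0+\delta,s_*)$ and $\delta<1$ small. Call the life current at $s_0$ *old*, and lives created by mutations in $J$ *new*. We restrict $\mu_\pm$ to these lives.

Take a line $\rho(s)=\Lambda(s-s_0)$ with $0\le\Lambda\le\frac14$. Let $e'$ be the first time in $J$, from the start of the life onwards, at which $Z+x\rho\le0$, with $e'=\infty$ if there is none. This is when the life would end if the trend followed the line. Suppose that

$$\mu_-(e'\in B)\ge\mu_+(e'\in B)\quad\text{for all Borel }B\subset J.\tag{15}$$

We show that $h^+\le\rho$ on $J$. The argument is a particle version of $L^1$ contraction for free-boundary problems. The free boundary here resembles the price in the model of Lasry and Lions [11].

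Define

$$\Phi_1(s)=\mu_-(e'\le s<e)+\mu_+(e\le s<e'),$$

$$\Phi_2(s)=\mu_+(e'\le s<e)+\mu_-(e\le s<e').$$

By Eq. (13), $\Phi_2-\Phi_1=\mu_+(e'\le s)-\mu_-(e'\le s)$. Equation (15) then gives $d\Phi_2\le d\Phi_1$ as measures on $J$.

There are two ways for $\Phi_1$ to increase.

* A follower has $e<e'$. Then $h_e<\rho(e)$, so $\hat h^+(e)<\rho(e)$ by Eq. (14).
* A contrarian has $e'<e$. Suppose that $h^+\ge\rho$ along a sequence of times decreasing to $e'$. Equation (11) would keep $Z+x\rho$ nonnegative along that sequence. For $\beta>0$ this has probability zero, by the strong Markov property and Blumenthal's zero–one law. For $\beta=0$ we shall use only $\Lambda=0$, and $Z$ is strictly decreasing. Hence $e'$ lies in the open set $\{h^+<\rho\}$, or is $s_1$, or is a left endpoint of a component of that set. The last two cases form a countable set of times and have measure zero. Again $\hat h^+(e')<\rho(e')$.

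Thus $\Phi_1$ increases only on $\{\hat h^+<\rho\}$. In the same way, $\Phi_2$ increases only on $\{\hat h^->\rho\}$. These sets are disjoint, so $d\Phi_2\le0$ everywhere and $\Phi_2\equiv0$.

Now suppose that $h^+(s)>\rho(s)$ for some $s\in J$. Consider first lives with $x$ close to $-1$, so that $w\ne0$ and $\epsilon K(s_*)<\frac12$. With positive probability such a life is old, has $e'>s$, and has $Z(s)+xh^+(s)<0$. This follows from the positivity of the initial density and, for $\beta>0$, the full support of Brownian motion. Equation (11) forces $e\le s$, contradicting $\Phi_2(s)=0$. Hence $h^+\le\rho$.

### F. The trend vanishes

For $\beta=0$, take $\Lambda=0$ and $\delta<1/2\kappa_0$. New lives have $e'=\infty$, and old lives are symmetric in $x$. Equation (15) therefore holds with equality, and $h^+\le0$ on $J$. Reflection gives $h^-\ge0$.

For $\beta>0$, let $\alpha\le\frac14$ be the largest value of $|h|$ on $\Gamma$ over $J$, and take $\Lambda=\alpha$. Write $\sigma^2=\beta\epsilon$ and $r=s-s_0$. We verify Eq. (15) for small $\delta$, using constants independent of $\alpha$ and $\delta$.

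*Old lives.* Let $f(r)$ be the density of the first zero of $Z$, given $x$ and $Z(s_0)$. Put

$$m=Z(s_0)-\epsilon[K(s)-K(s_0)].$$

The Brownian motion must reach a barrier that approaches at a speed between $0$ and $\kappa_0\epsilon$. Compare this barrier with the two lines of extreme slope through its position at time $s$. The first-passage formula for a line gives, almost everywhere,

$$\frac{m_+}{r}\,\frac{e^{-m^2/2\sigma^2r}}{\sqrt{2\pi\sigma^2r}}\le f(r)\le\frac{m+\kappa_0\epsilon r}{r}\,\frac{e^{-m^2/2\sigma^2r}}{\sqrt{2\pi\sigma^2r}}.\tag{16}$$

The line $\rho$ adds the drift $x\alpha$. By Girsanov's formula and symmetry, old lives contribute to the density of $\mu_-(e'\in\cdot)-\mu_+(e'\in\cdot)$ the amount

$$\mathbb E\Big[2w(x)f(r)\,e^{-x^2\alpha^2r/2\sigma^2}\sinh\frac{x\alpha m}{\sigma^2};\ x>0\Big].\tag{17}$$

Where $m<0$, we have $|m|\le\kappa_0\epsilon r$, so $f\le Cr^{-1/2}$ and the hyperbolic sine is at most $C\alpha r$ in magnitude. The negative part of Eq. (17) is thus at most $C\alpha\sqrt r\,\Pr(Z(s_0)<\kappa_0r)$. This probability tends to zero with $r$.

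For the positive part, keep only first lives with $x$ in a fixed compact interval of $(0,1)$ on which $w>0$ and $\epsilon K(s_*)<\frac12$. They survive to $s_0$ with $Z(s_0)\in[\sqrt r,2\sqrt r]$ with probability at least $cr$. For $s_0=0$ this follows from the initial density. For $s_0>0$, take $z\ge\frac34$, bound $Z$ below by the driftless motion started at $z-\epsilon K(s_0)$, and use the reflection principle. On this event $f\ge c/r$ and the hyperbolic sine is at least $c\alpha\sqrt r$. Hence Eq. (17) is at least $c\alpha\sqrt r$ when $\delta$ is small.

*New lives.* Here $Z+x\rho$ starts within $2\alpha$ of $1$ and has extra drift $x\alpha$. For any start in $[\frac14,\frac74]$, the comparison used in Eq. (16) bounds the density of $e'$ by

$$C\sigma^{-1}(s-b)^{-3/2}e^{-c/\sigma^2(s-b)}.$$

This is at most $Cr$, uniformly in $x$, even after multiplication by a fixed power of $1/\sigma$.

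It follows that $\Pr(e'\in B\mid\text{start of the life})$ is bounded by $C\int_Br\,ds$, and so are its Lipschitz constants in the extra drift, the starting score and the starting time. For the drift, differentiate the Girsanov factor. For the other two, the probability solves a backward heat equation once the drift is removed by a shift, and the interior derivative estimates cost only powers of $1/\sigma$.

We may therefore replace the starting score by $1$ and the extra drift by $0$, with total error $C\alpha\int_Br\,ds$. What remains is $\sum_{\rm new}\mathbb EH(x,b)$. The function $H$ is odd in $x$, vanishes for $b\ge s_1$, and has Lipschitz constant at most $C\int_Br\,ds$ in $b$.

Let $\Delta<\infty$ be the supremum of $|\sum_{\rm new}\mathbb EH|$ over all functions with the first two properties and Lipschitz constant at most one. Every new life has an old or new parent, so

$$\sum_{\rm new}\mathbb EH(x,b)=\sum_{\rm old,\,new}\mathbb E\,(QH)(x,e).$$

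Let $e^0$ be the first zero of $Z+xh_b$, which is the score with the trend removed. Both $e$ and $e^0$ lie between the passage times of this process through $2\alpha$ and $-2\alpha$. Its drift is nonpositive, so the mean difference of these times, truncated at $s_1$, is at most $\int_0^\delta C\alpha\,dr/(\sigma\sqrt r)$. Genes have bounded densities and $\int dx/\sigma<\infty$. Replacing $e$ by $e^0$ thus costs at most $C\alpha$.

After the replacement, old lives contribute zero by symmetry. For new lives, $\mathbb E[(QH)(x,e^0)\mid x,b]$ is again odd in $x$ and vanishes for $b\ge s_1$. By the preceding estimates, its Lipschitz constant is at most $\frac12$ for small $\delta$. Hence $\Delta\le C\alpha+\Delta/2$, and $\Delta\le C\alpha$.

Old lives therefore contribute at least $c\alpha\int_B\sqrt r\,ds$, and new lives at most $C\alpha\int_Br\,ds$ in magnitude. This proves Eq. (15) for small $\delta$. Section III E and its reflection give $|h^\pm|\le\alpha(s-s_0)$ on $J$. Thus $\alpha\le\alpha\delta$, and $\alpha=0$.

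For every $\beta$, then, $\Gamma$ lies on the axis over $J$. By the definition of $s_0$ this forces $s_0=s_*$, and the endpoint is included. Every limiting graph is flat.

## IV. Results

Since $\Gamma$ is flat, the typical agent obeys Eq. (3) with $K'$ in place of $\kappa$. Mutations at a prescribed time have probability zero. Hence $v_{\lfloor sT\rfloor}\to v(s)$ for $s<s_*$, the function $v$ is continuous, and $K'=\kappa$.

The solution of Eq. (3) is unique. For $\beta=0$, using $K$ as the clock removes $\kappa$ from the dynamics and determines $v$ as a function of $K$. Then $s=\int\sqrt{\pi v/2}\,dK$. For $\beta>0$, the Girsanov and Pinsker inequalities applied to two solutions give

$$|v(s)-\tilde v(s)|^2\le C\int_0^s|v-\tilde v|^2\,ds',$$

and Gronwall's lemma gives $v=\tilde v$.

Flatness excludes stopping at $|Y|\ge D/4$, and Eq. (6) makes stopping at $v_0$ arbitrarily unlikely. The limit therefore extends to any horizon.

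Finally, sum Eq. (4) over agents with genes in a given interval and over $O(T)$ rounds. The trend contributes $o(D)$ per life, hence $o(DN)$ in total. The martingales contribute $O(\sqrt{NT})=o(DN)$. Equations (5) and (7) evaluate the market impact. We have proved the following.

**Theorem 1.** *For every $R\in(0,2]$ and $\beta\in[0,\infty)$, Eq. (3) has a unique solution for all $s\ge0$. In the limit (2), with the initial conditions of Sec. II, the following hold in probability on any bounded interval of scaled time.*

*(i) We have $\max_t|Y_t|/D\to0$, and the empirical distribution of $(x_i,u_i/D)$ at time $\lfloor sT\rfloor$ converges to the law of $(x(s),U(s))$.*

*(ii) In all but a vanishing fraction of rounds, the attendance given the current state is asymptotically Gaussian with mean $N/2$ and variance $Nv(s)/4$.*

*(iii) The winning probability is*

$$\tau(p,s)=\frac12-2p(1-p)\sqrt{\frac2{\pi Nv(s)}}+o(N^{-1/2}).\tag{18}$$

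*Precisely, the fraction of plays won by agents in any fixed interval of $p$, during any fixed interval of $s$, equals the average of the right side with weight $P(p,s)\,dp\,ds$.*

Equation (18) has the form proposed in Ref. [4], with $\mathcal A=2\kappa(s)/\sqrt N$. To see how the amplitude behaves, we now solve Eq. (3) at long times. Let $\psi(p)$ be bounded and measurable, and put $\bar\psi=\int_0^1\psi\,dp$.

Use $K=\int_0^s\kappa\,ds'$ as the clock. Life $n\ge1$ then lasts $\xi_n/\epsilon_n$, where $\xi_n$ is the time taken to fall by one with drift $-1$ and variance rate $\beta/\kappa\le\beta\sqrt{\pi/2}$. Given the genes and the past, $\xi_n$ has mean one and bounded second moment. The gene densities approach the uniform density geometrically and uniformly, because $Q$ has a bounded density and some power of $Q$ has a density bounded below. Under the uniform law,

$$\Pr(1/\epsilon>u)\sim\frac1{2u},\qquad\mathbb E[1/\epsilon;\,1/\epsilon\le u]\sim\tfrac12\ln u.\tag{19}$$

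Among the first $n$ lives, discard those with $1/\epsilon>n\sqrt{\ln n}$. With probability tending to one there are none. The remaining durations have a sum with mean asymptotic to $\frac12n\ln n$ and variance $o(n^2\ln^2n)$. The number $n(K)$ of mutations therefore satisfies $n(K)\sim2K/\ln K$ in probability. The estimate is uniform in the starting state, so repeating it gives a geometric tail for $n(K)\ln K/K$. Hence $\mathbb En(K)\sim2K/\ln K$ as well.

The integral of $\epsilon\psi$ over life $n$ is $\xi_n\psi(p_n)$. We apply Wald's identity, using the bounded solution of the Poisson equation for $Q$. The unfinished life contributes at most $C(\mathbb E\sum_{n\le n(K)}\xi_n^2)^{1/2}=O(\sqrt K)$. Thus

$$\int_0^K\mathbb E[\epsilon\psi]\,dK'=\big(2\bar\psi+o(1)\big)\frac K{\ln K}.\tag{20}$$

Take $\psi=1$ and recall that $s=\int\sqrt{\pi v/2}\,dK$. The bound $\sqrt v\ge v$ and Jensen's inequality give

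$$\frac{cK}{\ln K}\le s\le(1+o(1))\,K\sqrt{\frac\pi{\ln K}}.\tag{21}$$

In particular, $\ln K\sim\ln s$.

For $\beta=0$ the time average can be removed, because $\xi_n=1$. The density of $Q$ is at least $1/2R$ on $[-R/4,R/4]^2$, so the gene chain splits into independent, identically distributed cycles after an initial one [12]. The number of lives in a cycle has an exponential tail, with mean $\bar n$, say. The expected sum of a function of the gene over a cycle is $\bar n$ times its uniform average.

Except with probability $o(u^{-5/4})$, a cycle has at most $\ln^2u$ lives, and at most one of them is longer than $u^{2/3}$. By Eq. (19), the duration of a cycle therefore has tail asymptotic to $\bar n/2u$.

Erickson's renewal theorem [13] states that, for a nonarithmetic law with tail asymptotic to $c/u$, the expected number of renewals in $(u,u+h]$ is asymptotic to $h/(c\ln u)$. We convolve the renewal measure with

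$$g(u)=\mathbb E[\epsilon\psi\text{ at cycle age }u;\ \text{cycle longer than }u].$$

This function is continuous, is $O(1/u)$, and has integral $\bar n\bar\psi$. It is directly Riemann integrable, since a life meets at most $1/\epsilon+2$ unit intervals. Ages below $(1-\eta)K$ contribute $(2\bar\psi+o(1))/\ln K$, and larger ages contribute $O(\eta/\ln K)$. The initial cycle exceeds $K/2$ with probability $O(\ln^2K/K)$, so it does not alter the limit. Letting $\eta\to0$ gives $\mathbb E[\epsilon\psi]\ln K\to2\bar\psi$. We arrive at the aging law.

**Theorem 2.** *Let $R\in(0,2]$, let $\psi$ be bounded and measurable, and let $s\to\infty$ in the kinetic process.*

*(i) For every $\beta\ge0$,*

$$\frac{\ln s}{K(s)}\int_0^s\kappa(s')\int_0^14p(1-p)\,\psi(p)P(p,s')\,dp\,ds'\to2\bar\psi.\tag{22}$$

*The mean amplitude satisfies $K(s)/s\ge(1-o(1))\sqrt{\ln s/\pi}$. In particular, there is no steady state.*

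*(ii) For $\beta=0$, no time average is needed:*

$$\ln s\int_0^14p(1-p)\,\psi(p)P(p,s)\,dp\to2\bar\psi,\qquad v(s)\sim\frac2{\ln s},\qquad\kappa(s)\sim\sqrt{\frac{\ln s}\pi}.\tag{23}$$

Equation (23) says that $P(p,s)\ln s$ converges weakly to $1/[2p(1-p)]$ on compact subsets of $(0,1)$. The attendance variance decays as $N/(2\ln s)$. These constants depend neither on the mutation range nor on the initial density.

The shape predicted in Ref. [4] is thus correct away from the endpoints, but its weight tends to zero. The failure of normalization reflects a slow leak of agents into long-lived genes near $p=0$ and $p=1$. The mechanism is that of aging in a trap model [14] at the marginal tail exponent.

## V. Discussion

We have obtained the winning probability and the gene distribution of the EMG from its microscopic rules. The step that earlier theories assumed or estimated is the removal of the trend. It follows from two facts: the imbalance is small in almost every round, and followers and contrarians must be eliminated in balance. Market impact then controls the dynamics. It strengthens as the population segregates, so the amplitude $\mathcal A$ is not a function of $N$ alone.

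The results have definite limits. The parameters simulated in Ref. [4] correspond to $\sqrt N/D$ between about $1.4$ and $2.8$, but we give no error estimate at finite $N$. We do not treat a fixed threshold as $N\to\infty$, which is the natural setting for the strong oscillations of Ref. [5]. The initial scores must be spread out, so the usual start with all scores zero is not covered. Finally, $N$ tends to infinity before $s$ does. Whether and when aging stops in a finite population remains open.

Equation (4) holds for every threshold, and changes only by a rescaling and a constant drift when the prize and fine are unequal. Extending the comparison argument to those games could put the transition between segregation and clustering [5,7] on the same footing.
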